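\documentclass[11pt]{elsarticle}
\usepackage{amsmath, amsfonts, amsthm, enumerate, booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obv}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\begin{frontmatter}

\title{A solution of the inverse eigenvalue problem for Euclidean distance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ``Euclidean distance matrix'' is the matrix of squared distances between $n$ points of a Euclidean space. The Euclidean Distance Matrix Inverse Eigenvalue Problem (EDMIEP) asks which lists of real numbers are spectra of such matrices. In 1999, Hayden, Reams and Wells solved it for $n\leq6$, for the orders of Hadamard matrices and in some further cases.

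In this paper, we solve the problem for every $n$: a list occurs if and only if it has sum zero and at most one positive entry. The proof is a recursive gluing construction and needs no Hadamard matrices. It also shows that every normalised Suleimanova list of even length is the spectrum of a symmetric doubly stochastic matrix. For odd length $n$, the same holds if the sum of the list is at least $1/n$, and this bound is best possible.
\end{abstract}

\begin{keyword}
Euclidean distance matrices \sep Inverse eigenvalue problem \sep Doubly stochastic matrices \sep Suleimanova spectrum
\MSC[2020] 15A18 \sep 15A29 \sep 15B51 \sep 51K05
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper determines the possible spectra of Euclidean distance matrices. General background on these matrices may be found in \cite{Alfakih}.

An $n\times n$ matrix $D=(d_{ij})$ is a \emph{Euclidean distance matrix} (EDM) if there are points $x_1,x_2,\ldots,x_n$ in some Euclidean space with $d_{ij}=\|x_i-x_j\|^2$. The spectrum of an EDM has sum zero and at most one positive entry. The \emph{Euclidean Distance Matrix Inverse Eigenvalue Problem} (EDMIEP) asks whether every such list is the spectrum of an EDM. It was studied by Hayden, Reams and Wells \cite{HRW}, and later in \cite{JaklicModic,NazariMahdinasab}. To the best of our knowledge, all earlier solutions restrict either $n$ or the list.

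Since an EDM is symmetric and nonnegative, the problem is related to the Symmetric Nonnegative Inverse Eigenvalue Problem (SNIEP). For lists with one positive entry, the SNIEP was solved by Fiedler \cite{Fiedler}, but a realising matrix need not be an EDM. Nor need it have constant row sums. Johnson and Paparella \cite{JohnsonPaparella} asked whether such lists, suitably normalised, have doubly stochastic realisations, and showed that they do when $n$ is the order of a Hadamard matrix.

In this paper, we solve the EDMIEP for all $n$, and we show that the question of Johnson and Paparella has a positive answer in order $n\geq2$ precisely when $n$ is even. Our starting point is the approach of Ellard and \v{S}migoc \cite{EllardSmigoc} to the SNIEP. They treat the diagonal elements as part of the data, and build a matrix recursively by gluing $2\times2$ blocks onto its diagonal, using a lemma of \v{S}migoc \cite{Smigoc}. We run such a recursion while keeping the all-ones vector as an eigenvector. The new step is to glue a block onto every diagonal element at once, and then to mix the new eigenvectors so as to cancel the variation in the old diagonal.

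Section \ref{sec:Prelim} fixes notation and recalls the results we need. Section \ref{sec:Recursion} develops the recursion. The main results are proved in Section \ref{sec:Main}. In Section \ref{sec:Literature}, we compare them with earlier work and say what is left undecided.

\section{Preliminaries and notation}\label{sec:Prelim}

All matrices are real. We write $e$ for the all-ones column vector, whose size will be clear from the context, and $J:=ee^T$. Lists are unordered unless an order is specified. The \emph{spread} of a list is its largest entry minus its smallest.

We call $\sigma:=(\lambda_1;\lambda_2,\ldots,\lambda_n)$ a \emph{Suleimanova list} (after \cite{Suleimanova}) if $\lambda_2,\ldots,\lambda_n\leq0$ and $\lambda_1+\lambda_2+\cdots+\lambda_n\geq0$. It is \emph{normalised} if $\lambda_1=1$.

An EDM is \emph{spherical} if its points may be chosen on a sphere (we allow radius zero). It is \emph{regular} if, in addition, the centre of the sphere is the centroid of the points. A regular EDM has constant row sums.

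If $D$ is an EDM and $z^Te=0$, then $z^TDz=-2\|\sum_iz_ix_i\|^2\leq0$. Hence $D$ has at most one positive eigenvalue. Since its trace is zero, we obtain the classical necessary condition:

\begin{obv}{\bf\cite{Schoenberg}}\label{obv:Necessary}
The spectrum of an EDM is a Suleimanova list with sum zero.
\end{obv}

To control diagonal elements, we will use Horn's theorem:

\begin{thm}{\bf\cite{Horn}}\label{thm:Horn}
Let $\nu_1\geq\cdots\geq\nu_m$ and $d_1\geq\cdots\geq d_m$. Suppose $\sum_{i=1}^kd_i\leq\sum_{i=1}^k\nu_i$ for $k=1,2,\ldots,m$, with equality for $k=m$. Then there is a real symmetric matrix with spectrum $(\nu_1,\ldots,\nu_m)$ and diagonal elements $(d_1,\ldots,d_m)$.
\end{thm}

We need it only in the following two forms:

\begin{lem}\label{lem:Diagonal}
Let $\nu$ be a list of $m\geq2$ real numbers with mean $\bar\nu$ and spread $\delta$, and let $d_1+\cdots+d_m=m\bar\nu$. There is a symmetric matrix with spectrum $\nu$ and diagonal elements $(d_1,\ldots,d_m)$ if either
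\begin{enumerate}[\upshape(i)]
\item $m(m-1)\sum_{i=1}^m(d_i-\bar\nu)^2\leq\delta^2$, or
\item $d_1=\cdots=d_{m-1}$ and $\min\nu\leq d_m\leq\max\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Arrange both lists in non-increasing order. Let $1\leq k<m$ and $h:=\min\{k,m-k\}$. The vector $w:=(d_i-\bar\nu)_i$ is orthogonal to $e$. The projection onto $e^\perp$ of the indicator vector of $\{1,\ldots,k\}$ has squared norm $k(m-k)/m\leq h^2(m-1)/m$. By the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^k(d_i-\bar\nu)\leq h\sqrt{\frac{m-1}{m}}\,\|w\|\leq\frac{h\delta}{m}.
\]
On the other hand,
\[
\sum_{i=1}^k(\nu_i-\bar\nu)=\frac1m\sum_{i\leq k<j}(\nu_i-\nu_j)\geq\frac{h\delta}{m},
\]
because each gap $\nu_r-\nu_{r+1}$ is counted $\min\{r,k\}(m-\max\{r,k\})\geq h$ times in the middle sum. Hence Theorem \ref{thm:Horn} applies.

(ii) Let $M:=\mathrm{diag}(\nu)$ and choose a unit vector $z$ with $z^TMz=d_m$. The compression of $M$ to $z^\perp$ has mean eigenvalue $d_1$. By (i), or trivially if $m=2$, it has constant diagonal in some orthonormal basis of $z^\perp$. Append $z$ to this basis.
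\end{proof}

\subsection{The Hadamard approach to the EDMIEP}

Let $H$ be an $n\times n$ Hadamard matrix with first column $e$, and let $\Lambda:=\mathrm{diag}(\lambda_1,\ldots,\lambda_n)$. Every diagonal element of $\frac1nH\Lambda H^T$ equals the mean of the $\lambda_i$. This is the basis of the following result:

\begin{thm}{\bf\cite{HRW}}
If a Hadamard matrix of order $n$ exists, then every Suleimanova list of length $n$ with sum zero is the spectrum of an EDM.
\end{thm}

Here one matrix of eigenvectors serves for all lists. No other choice of eigenvectors can do this. Indeed, if $Q=(q_{ij})$ is orthogonal, then $\sum_jq_{ij}^2\lambda_j$ vanishes on all lists with sum zero only if $q_{ij}^2=1/n$ for all $j$. Thus:

\begin{obv}\label{obv:FixedBasis}
Let $Q$ be orthogonal. Unless $\sqrt n\,Q$ is a Hadamard matrix, the lists for which $Q\Lambda Q^T$ has zero diagonal form a proper subspace of the hyperplane $\sum_i\lambda_i=0$.
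\end{obv}

The eigenvectors in our construction will therefore depend on the list.

\subsection{A gluing lemma}

The next lemma is the symmetric case of a construction of \v{S}migoc. It is usually stated for nonnegative matrices. We need it without sign conditions, so we include the short proof.

\begin{lem}{\bf\cite{Smigoc}}\label{lem:Glue}
Let $B$ be a symmetric matrix with spectrum $(c,\nu_2,\ldots,\nu_l)$, let $v$ be a unit vector with $Bv=cv$, and let
\[
A:=\begin{bmatrix}A_1&a\\a^T&c\end{bmatrix}
\]
be symmetric with spectrum $(\mu_1,\ldots,\mu_k)$. Then
\[
C:=\begin{bmatrix}A_1&av^T\\va^T&B\end{bmatrix}
\]
has spectrum $(\mu_1,\ldots,\mu_k,\nu_2,\ldots,\nu_l)$. Every eigenvector of $B$ orthogonal to $v$, extended by zeros, is an eigenvector of $C$ for the same eigenvalue.
\end{lem}
\begin{proof}
The last statement is immediate. The vectors it describes span the orthogonal complement of the columns of $V:=I_{k-1}\oplus v$, and $CV=VA$.
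\end{proof}

Ellard and \v{S}migoc \cite{EllardSmigoc} showed that repeated use of this lemma on nonnegative $2\times2$ matrices yields, up to direct sums, exactly the lists given by the method of Soules \cite{Soules,ENN}. Their inductions rest on recording the diagonal elements together with the spectrum, and we do the same in Definition \ref{def:B}.

\subsection{Suleimanova lists and doubly stochastic matrices}

The following two results are the closest to ours on the doubly stochastic side:

\begin{thm}{\bf\cite{JohnsonPaparella}}\label{thm:JP}
If a Hadamard matrix of order $n$ exists, then every normalised Suleimanova list of length $n$ is the spectrum of a symmetric doubly stochastic matrix.
\end{thm}

\begin{thm}{\bf\cite{GnacikKania}}\label{thm:GK}
Every normalised Suleimanova list with sum at least $1/2$ is the spectrum of a symmetric doubly stochastic matrix.
\end{thm}

\begin{ex}\label{ex:Running}
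Let $\sigma:=(36;-2,-6,-8,-9,-11)$. This list has sum zero, and there is no Hadamard matrix of order 6. Hence neither theorem applies to $\frac1{36}\sigma$. We will realise $\sigma$ in Examples \ref{ex:B} and \ref{ex:D}.
\end{ex}

\section{A recursive approach to the EDMIEP}\label{sec:Recursion}

It is convenient to remove the Perron eigenvalue, and to allow the remaining eigenvalues to have any sign.

\begin{defin}\label{def:B}
We write
\begin{equation}\label{eq:B}
(\mu_1,\mu_2,\ldots,\mu_{n-1})\in\B_n(a_1,a_2,\ldots,a_n)
\end{equation}
if there is a symmetric $n\times n$ matrix $N$ with $Ne=0$, spectrum $(0,\mu_1,\ldots,\mu_{n-1})$ and diagonal elements $(a_1,\ldots,a_n)$. We then say that $N$ \emph{realises} (\ref{eq:B}).
\end{defin}

The $\mu_i$ are the eigenvalues of $N$ on $e^\perp$, and $\sum_i\mu_i=\sum_ia_i$. The order of the $a_i$ is immaterial, since permutation matrices fix $e$. The link with our two problems is standard:

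\begin{lem}\label{lem:Link}
Let $\sigma:=(\lambda_1;\lambda_2,\ldots,\lambda_n)$ be a Suleimanova list with $r$ negative entries, and let $N$ realise $(-\lambda_2,\ldots,-\lambda_n)\in\B_n(a_1,\ldots,a_n)$. Then $D:=\frac{\lambda_1}{n}J-N$ has spectrum $\sigma$ and row sums $\lambda_1$. Moreover:
\begin{enumerate}[\upshape(i)]
\item $D$ is nonnegative if and only if $a_i\leq\lambda_1/n$ for all $i$;
\item if $a_i=\lambda_1/n$ for all $i$, then $D$ is the EDM of points $x_1,\ldots,x_n$ which span $\mathbb{R}^r$ and satisfy $\sum_ix_i=0$ and $\|x_i\|^2=\lambda_1/(2n)$. In particular, $D$ is regular.
\end{enumerate}
\end{lem}
\begin{proof}
We have $De=\lambda_1e$, and $D=-N$ on $e^\perp$. The matrix $N$ is positive semidefinite of rank $r$. Hence $|N_{ij}|\leq\sqrt{a_ia_j}$, which gives (i). For (ii), write $N_{ij}=2x_i^Tx_j$, where the $x_i$ span $\mathbb{R}^r$. Then $Ne=0$ gives $\sum_ix_i=0$, and $\|x_i-x_j\|^2=\lambda_1/n-N_{ij}$.
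\end{proof}

Our aim is thus to make the diagonal of $N$ constant. The recursion uses two operations. The first adds one eigenvalue:

\begin{lem}\label{lem:Adjoin}
If $(\mu_1,\ldots,\mu_{n-1})\in\B_n(a_1,\ldots,a_n)$ and $t\in\mathbb{R}$, then
\[
(\mu_1,\ldots,\mu_{n-1},t)\in\B_{n+1}\left(a_1+\tfrac{t}{n(n+1)},\ldots,a_n+\tfrac{t}{n(n+1)},\tfrac{nt}{n+1}\right).
\]
The realising matrix may be chosen so that its eigenvectors for $\mu_1,\ldots,\mu_{n-1}$ vanish in the last coordinate.
\end{lem}
\begin{proof}
Let $N$ realise the given list and let $c:=t/(n+1)$. Apply Lemma \ref{lem:Glue} with
\[
A:=c\begin{bmatrix}n&-\sqrt n\\-\sqrt n&1\end{bmatrix},\qquad B:=N+\frac cnJ,\qquad v:=\frac{e}{\sqrt n}.
\]
Since $A$ has spectrum $(0,t)$, the matrix
\[
C=\begin{bmatrix}nc&-ce^T\\-ce&N+\frac cnJ\end{bmatrix}
\]
has spectrum $(0,t,\mu_1,\ldots,\mu_{n-1})$. Clearly $Ce=0$. It remains to move the first row and column to the end.
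\end{proof}

The second operation doubles the order:

\begin{lem}\label{lem:Double}
Let $N$ realise $\kappa\in\B_m(b_1,\ldots,b_m)$, and let $M$ be a symmetric matrix with spectrum $\nu$ and diagonal elements $(d_1,\ldots,d_m)$. Then
\begin{equation}\label{eq:Double}
C:=\frac12\begin{bmatrix}N+M&N-M\\N-M&N+M\end{bmatrix}
\end{equation}
realises
\[
(\kappa,\nu)\in\B_{2m}\left(\tfrac{b_1+d_1}{2},\ldots,\tfrac{b_m+d_m}{2},\tfrac{b_1+d_1}{2},\ldots,\tfrac{b_m+d_m}{2}\right).
\]
\end{lem}
\begin{proof}
For all $z\in\mathbb{R}^m$,
\[
C\begin{bmatrix}z\\z\end{bmatrix}=\begin{bmatrix}Nz\\Nz\end{bmatrix}
\quad\text{and}\quad
C\begin{bmatrix}z\\-z\end{bmatrix}=\begin{bmatrix}Mz\\-Mz\end{bmatrix}.\qedhere
\]
\end{proof}

\begin{rem}
The block form (\ref{eq:Double}) is familiar from the theory of centrosymmetric matrices \cite{CantoniButler}. If $M$ is diagonal, then $C$ is the result of using Lemma \ref{lem:Glue} to glue a $2\times2$ block onto each diagonal element of $N$. A general $M$ mixes the $m$ new eigenvectors, and this lets us choose the $d_i$ by means of Lemma \ref{lem:Diagonal}.
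\end{rem}

In even order, these two operations suffice for every list:

\begin{thm}\label{thm:Even}
Let $n$ be even, and let $\mu$ be any list of $n-1$ real numbers, with sum $s$. Then $\mu\in\B_n(s/n,\ldots,s/n)$.
\end{thm}
\begin{proof}
We use induction on $n$. If $n=2$, take $N=\frac s2\left[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right]$. Now let $n=2m\geq4$, and assume the result for all smaller even orders.

Split $\mu$ into a list $\nu$ of length $m$, containing a largest and a smallest entry of $\mu$, and a list $\kappa$ of length $m-1$. Let $\bar\nu$ be the mean of $\nu$. By Lemma \ref{lem:Double}, it is enough to find $b_1,\ldots,b_m$ such that $\kappa\in\B_m(b_1,\ldots,b_m)$ and some symmetric matrix with spectrum $\nu$ has diagonal elements
\[
d_i:=\frac sm-b_i,\qquad i=1,2,\ldots,m.
\]
Note that these $d_i$ automatically have sum $m\bar\nu$.

\underline{\emph{Case 1:}} $m$ is even. By the inductive hypothesis, we may take the $b_i$ to be equal. Then $d_i=\bar\nu$ for all $i$, and Lemma \ref{lem:Diagonal} applies.

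\underline{\emph{Case 2:}} $m$ is odd. Let $t$ be an entry of $\kappa$. Apply the inductive hypothesis, in order $m-1$, to the other entries of $\kappa$, and then restore $t$ by Lemma \ref{lem:Adjoin}. This gives $b_1=\cdots=b_{m-1}$ and $b_m=(m-1)t/m$. Hence $d_1=\cdots=d_{m-1}$, and $d_m$ equals
\[
x(t):=\bar\nu+\frac1m\sum_{i=1}^{m-1}(\kappa_i-t).
\]
By Lemma \ref{lem:Diagonal} (ii), we need only choose $t$ so that $\min\nu\leq x(t)\leq\max\nu$.

Observe that $x(\max\kappa)\leq\bar\nu\leq x(\min\kappa)$. So if both $t=\min\kappa$ and $t=\max\kappa$ fail, then $x(\min\kappa)>\max\nu$ and $x(\max\kappa)<\min\nu$. Subtracting,
\[
\max\nu-\min\nu<x(\min\kappa)-x(\max\kappa)=\frac{m-1}{m}(\max\kappa-\min\kappa).
\]
This is impossible, because $\nu$ contains the extreme entries of $\mu$.
\end{proof}

Combining Theorem \ref{thm:Even} with Lemma \ref{lem:Adjoin}, we have:

\begin{cor}\label{cor:Odd}
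Let $n\geq3$ be odd, let $\mu$ be a list of $n-1$ real numbers with sum $s$, and let $t$ be any entry of $\mu$. Then
\[
\mu\in\B_n\left(\tfrac{s}{n-1}-\tfrac tn,\ldots,\tfrac{s}{n-1}-\tfrac tn,\tfrac{(n-1)t}{n}\right).
\]
\end{cor}

\begin{ex}\label{ex:B}
For the list of Example \ref{ex:Running}, we have $\mu=(2,6,8,9,11)$, $s=36$ and $m=3$. Take $\nu=(2,9,11)$, $\kappa=(6,8)$ and $t=6$. From $(8)\in\B_2(4,4)$, Lemma \ref{lem:Adjoin} gives $(8,6)\in\B_3(5,5,4)$. Hence $(d_1,d_2,d_3)=(7,7,8)$, and indeed $2\leq8\leq11$. The matrices
\[
N=\begin{bmatrix}5&-3&-2\\-3&5&-2\\-2&-2&4\end{bmatrix}
\quad\text{and}\quad
M=\begin{bmatrix}7&-2&3\\-2&7&3\\3&3&8\end{bmatrix}
\]
have spectra $(0,6,8)$ and $(2,9,11)$, so (\ref{eq:Double}) realises $\mu\in\B_6(6,6,6,6,6,6)$.
\end{ex}

Theorem \ref{thm:Even} is all that the solution of the EDMIEP requires. Its conclusion can fail in odd order (see Corollary \ref{cor:Parity}). We now show that it can fail only when a single entry of $\mu$ is separated from all the others by their common mean. For this, we need a version of Lemma \ref{lem:Double} with one extra row and column:

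\begin{lem}\label{lem:OddDouble}
Let $n=2l+1\geq5$ and $\alpha,\beta>0$. Let $N$ realise $(\alpha-\beta,\kappa)\in\B_l(b_1,\ldots,b_l)$, let $g\in e^\perp$ be a unit eigenvector of $N$ for $\alpha-\beta$, and put
\[
w:=2\sqrt{\frac{\alpha\beta}{ln}}\,g.
\]
If some symmetric matrix $M$ with spectrum $\nu$ has diagonal elements $(w_1-b_1,\ldots,w_l-b_l)$, then $(\alpha,-\beta,\kappa,\nu)\in\B_n(0,\ldots,0)$.
\end{lem}
\begin{proof}
Let $C$ be given by (\ref{eq:Double}), and define vectors in $\mathbb{R}^n$ by
\[
f:=\frac{1}{\sqrt{2ln}}\begin{bmatrix}-e\\-e\\2l\end{bmatrix},\qquad
\hat g:=\frac1{\sqrt2}\begin{bmatrix}g\\g\\0\end{bmatrix}.
\]
These are orthonormal eigenvectors of $C\oplus(0)$, for the eigenvalues $0$ and $\alpha-\beta$, and both are orthogonal to $e$. Let
\[
C':=(C\oplus(0))+\sqrt{\alpha\beta}\,(f\hat g^T+\hat gf^T).
\]
On the span of $f$ and $\hat g$, the matrix $C'$ has trace $\alpha-\beta$ and determinant $-\alpha\beta$, so its eigenvalues there are $\alpha$ and $-\beta$. On the orthogonal complement, it agrees with $C\oplus(0)$. Hence $C'e=0$, and $C'$ has spectrum $(0,\alpha,-\beta,\kappa,\nu)$.

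The last diagonal element of $C'$ is zero. For $i\leq l$, the diagonal elements in positions $i$ and $l+i$ equal $\frac12w_i-\sqrt{\alpha\beta/(ln)}\,g_i=0$.
\end{proof}

\begin{thm}\label{thm:Odd}
Let $n\geq3$ be odd, and let $\mu_1\geq\cdots\geq\mu_{n-1}$ have sum $s$. If
\[
\mu_2\geq\frac{s}{n-1}\geq\mu_{n-2},
\]
then $(\mu_1,\ldots,\mu_{n-1})\in\B_n(s/n,\ldots,s/n)$.
\end{thm}
\begin{proof}
Adding a multiple of $I-\frac1nJ$ to a realising matrix shifts all the $\mu_i$ equally, and also shifts all the diagonal elements equally. So we may assume $s=0$. If some $\mu_i$ is zero, the result follows from Corollary \ref{cor:Odd} with $t=0$.

Otherwise, the list consists of $p\geq2$ positive entries $\alpha_1\leq\cdots\leq\alpha_p$ and $q\geq2$ negative entries $-\beta_1\geq\cdots\geq-\beta_q$, where
\begin{equation}\label{eq:Balance}
\alpha_1+\cdots+\alpha_p=\beta_1+\cdots+\beta_q.
\end{equation}
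Write $n=2l+1$, so that $p+q=2l$. Changing all signs if necessary, we may assume $p\leq l\leq q$.

We will apply Lemma \ref{lem:OddDouble} with $\alpha=\alpha_1$ and $\beta=\beta_1$. To do so, we must split the other entries into a list $\nu$ of length $l$ and a list $\kappa$ of length $l-2$. Since $s=0$, the required diagonal elements $w_i-b_i$ will have the same sum as $\nu$. Put $\zeta:=\sqrt{\alpha_1\beta_1}$, and note that
\[
2\zeta\leq\alpha_1+\beta_1,\qquad w^Te=0,\qquad\|w\|^2=\frac{4\zeta^2}{ln}.
\]

\underline{\emph{Case 1:}} $l$ is even. Choose $\nu$ to contain $\alpha_p$ and $-\beta_q$, so that its spread $\delta$ is at least $2\zeta$. By Theorem \ref{thm:Even}, we may take the $b_i$ to be equal. Then $-b_i$ is the mean of $\nu$, and $l(l-1)\|w\|^2\leq\delta^2$. Hence Lemma \ref{lem:Diagonal} (i) provides $M$.

\underline{\emph{Case 2:}} $l$ is odd. We place $-\beta_2$ in $\kappa$. Construct $N$ by applying Theorem \ref{thm:Even}, in order $l-1$, to the list $(\alpha_1-\beta_1,\kappa)$ with $-\beta_2$ removed, and then applying Lemma \ref{lem:Adjoin} with $t=-\beta_2$. Then $b_1=\cdots=b_{l-1}$ and $b_l=-x$, where
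\[
x:=\frac{l-1}{l}\,\beta_2,
\]
and we may choose $g$ so that $w_l=0$. By (\ref{eq:Balance}), $(q-1)\beta_2\leq p\alpha_p$, and hence $0<x\leq\alpha_p$.

Let $M_0:=\mathrm{diag}(\nu)$. It suffices to choose $\nu$ and a unit vector $z$ with $z^TM_0z=x$ so that the eigenvalues of the compression $M'$ of $M_0$ to $z^\perp$ have spread $\delta'$ satisfying
\begin{equation}\label{eq:Goal}
\delta'\geq2\zeta\sqrt{\frac{(l-1)(l-2)}{ln}}.
\end{equation}
Indeed, $M'$ has mean eigenvalue $-b_1$. So Lemma \ref{lem:Diagonal} (i) then gives an orthonormal basis of $z^\perp$ in which $M'$ has diagonal elements $w_i-b_i$, $i<l$. Appending $z$ to this basis gives $M$. There are three sub-cases.

\underline{\emph{Case 2 (a):}} $p\geq3$ and $l\geq5$. Choose $\nu$ to contain $\alpha_p$, $\alpha_{p-1}$, $-\beta_{q-1}$ and $-\beta_q$, and take any unit vector $z$ with $z^TM_0z=x$. By Cauchy interlacing, $\delta'\geq\alpha_{p-1}+\beta_{q-1}\geq2\zeta$, which implies (\ref{eq:Goal}).

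\underline{\emph{Case 2 (b):}} $p=2$. Here $q=2l-2\geq4$. Choose $\nu$ to contain $\alpha_2$, $-\beta_{q-1}$ and $-\beta_q$, and take $z$ in the coordinate plane corresponding to the first two of these. Then $\alpha_2-\beta_{q-1}-x$ and $-\beta_q$ are eigenvalues of $M'$, so $\delta'\geq\alpha_2-x$. By (\ref{eq:Balance}), $\beta_1\leq\alpha_2/(l-1)$ and $\beta_2\leq2\alpha_2/(2l-3)$. Hence
\[
x\leq\frac2l\cdot\frac{l-1}{2l-3}\,\alpha_2\leq\frac49\alpha_2
\qquad\text{and}\qquad
\zeta^2\leq\frac{\alpha_2^2}{l-1}.
\]
Since $16(l-2)\leq l(2l+1)$ for all $l$, the right-hand side of (\ref{eq:Goal}) is at most $\frac12\alpha_2$, whereas $\delta'\geq\frac59\alpha_2$.

\underline{\emph{Case 2 (c):}} $p=q=l=3$. Since $p=q$, we may assume that the signs were chosen at the outset so that $\beta_2\leq\alpha_2$. Then $\nu=(\alpha_3,\alpha_2,-\beta_3)$ and $x\leq\alpha_2$, so we may take $z$ in the coordinate plane corresponding to $\alpha_2$ and $-\beta_3$. The eigenvalues of $M'$ are $\alpha_3$ and $\alpha_2-\beta_3-x$, and so $\delta'\geq\beta_3$. By (\ref{eq:Balance}), $\alpha_1\leq\beta_3$, and hence $\zeta\leq\beta_3$. As $2\sqrt{2/21}<1$, (\ref{eq:Goal}) holds.
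\end{proof}

Before turning to the main results, we record a geometric consequence. When $S$ is a scalar matrix, it reduces to known existence results for spherical 2-designs \cite{Mimura}.

\begin{cor}
Let $S$ be a $d\times d$ positive definite matrix and let $n>d$. Suppose that either $n$ is even, or $2\leq d\leq n-3$ and the second largest eigenvalue of $S$ is at least $\mathrm{tr}(S)/(n-1)$. Then there are vectors $x_1,\ldots,x_n\in\mathbb{R}^d$ of equal length with $\sum_ix_i=0$ and $\sum_ix_ix_i^T=S$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:Even} or Theorem \ref{thm:Odd} to the eigenvalues of $S$, with $n-1-d$ zeros appended. Write the realising matrix as $X^TX$, where $X$ is $d\times n$. Then $XX^T$ has the same spectrum as $S$, so $UXX^TU^T=S$ for some orthogonal $U$. Take the columns of $UX$.
\end{proof}

\section{Main (realisability) results}\label{sec:Main}

We can now solve the EDMIEP.

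\begin{thm}\label{thm:Main}
Let $\sigma:=(\lambda_1,\lambda_2,\ldots,\lambda_n)$, where $\lambda_1\geq\lambda_2\geq\cdots\geq\lambda_n$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\sigma$ is the spectrum of an EDM;
\item $\sigma$ is the spectrum of a spherical EDM;
\item $\sigma$ has sum zero and at most one positive entry.
\end{enumerate}
If these conditions hold, then the EDM may be chosen to be regular when $n$ is even, and also when $n\geq3$ is odd and $\lambda_3\geq-\lambda_1/(n-1)\geq\lambda_{n-1}$.
\end{thm}
\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Observation \ref{obv:Necessary}. Assume (iii). If $\lambda_1=0$, we take all the points to be equal, so suppose $\lambda_1>0$. In Part 1, we prove the statement about regular EDMs, which includes (ii) for even $n$. In Part 2, we prove (ii) for all odd $n$.

\underline{\textsc{Part 1}:} The list $(-\lambda_2,\ldots,-\lambda_n)$ has sum $\lambda_1$. Under either of the stated hypotheses, it lies in $\B_n(\lambda_1/n,\ldots,\lambda_1/n)$, by Theorem \ref{thm:Even} or Theorem \ref{thm:Odd}. Now apply Lemma \ref{lem:Link} (ii).

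\underline{\textsc{Part 2}:} Let $n=m+1$, where $m\geq2$ is even. We border a regular EDM, following Hayden, Reams and Wells \cite{HRW}. Put
\[
c:=\lambda_1+\lambda_n=-(\lambda_2+\cdots+\lambda_{n-1})\geq0.
\]
By Theorem \ref{thm:Even} and Lemma \ref{lem:Link}, there are points $x_1,\ldots,x_m$ with $\|x_i\|^2=c/(2m)$ whose EDM $B$ has spectrum $(c,\lambda_2,\ldots,\lambda_{n-1})$ and satisfies $Be=ce$. The matrix
\[
A:=\begin{bmatrix}0&\sqrt{-\lambda_1\lambda_n}\\\sqrt{-\lambda_1\lambda_n}&c\end{bmatrix}
\]
has spectrum $(\lambda_1,\lambda_n)$. Hence, by Lemma \ref{lem:Glue},
\[
D:=\begin{bmatrix}0&\theta e^T\\\theta e&B\end{bmatrix},\qquad\theta:=\sqrt{\frac{-\lambda_1\lambda_n}{m}},
\]
has spectrum $\sigma$.

Since $\lambda_n$ is the smallest of $m$ numbers with sum $-\lambda_1$, we have $-\lambda_n\geq\lambda_1/m$. Therefore $\theta\geq\lambda_1/m>c/(2m)$, and we may define $h>0$ by $h^2=\theta-c/(2m)$. Then $D$ is the EDM of the points
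\[
(0,h),\ (x_1,0),\ \ldots,\ (x_m,0).
\]
These points are equidistant from $(0,y)$, where $y:=\frac{1}{2h}\left(h^2-\frac{c}{2m}\right)$. Hence $D$ is spherical.
\end{proof}

The same recursion gives doubly stochastic realisations:

\begin{thm}\label{thm:DS}
Let $n\geq2$, and let $\sigma:=(1;\lambda_2,\ldots,\lambda_n)$ be a normalised Suleimanova list with sum $\tau$, where $\lambda_2\geq\cdots\geq\lambda_n$. Then $\sigma$ is the spectrum of a symmetric doubly stochastic matrix in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $n$ is even;
\item $n$ is odd and $\lambda_3\geq(\tau-1)/(n-1)\geq\lambda_{n-1}$;
\item $n$ is odd and $n\tau\geq1+(n-1)\lambda_2$.
\end{enumerate}
If $n$ is odd and $\lambda_2=\cdots=\lambda_{n-1}$, then the inequality in \textup{(iii)} is also necessary. In particular, for odd $n$, the condition $\tau\geq1/n$ is sufficient, and $1/n$ cannot be replaced by any smaller number.
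\end{thm}
\begin{proof}
Let $\mu:=(-\lambda_2,\ldots,-\lambda_n)$, which has sum $s:=1-\tau\leq1$. By Lemma \ref{lem:Link} (i), it suffices to show that $\mu\in\B_n(a_1,\ldots,a_n)$ with all $a_i\leq1/n$. In cases (i) and (ii), Theorems \ref{thm:Even} and \ref{thm:Odd} give $a_i=s/n$.

In case (iii), apply Corollary \ref{cor:Odd} with $t:=-\lambda_2$, the smallest entry of $\mu$. The last diagonal element is $(n-1)t/n\leq s/n$. The others equal
\[
a:=\frac{s}{n-1}-\frac tn,
\]
and $a\leq1/n$ is equivalent to the inequality in (iii).

Conversely, let $n$ be odd and $\lambda_2=\cdots=\lambda_{n-1}=-t$. If $A$ is a symmetric doubly stochastic matrix with spectrum $\sigma$, then
\[
N:=\tfrac1nJ-A=t\left(I-\tfrac1nJ\right)+(s-(n-1)t)\,vv^T
\]
for some unit vector $v\in e^\perp$, and $s-(n-1)t\geq0$. Let $\omega:=\max_i|v_i|$. Either the positive entries or the negative entries of $v$ number at most $(n-1)/2$. Their sums have the same absolute value, so $\sum_i|v_i|\leq(n-1)\omega$. Hence $1=\sum_iv_i^2\leq(n-1)\omega^2$, and some diagonal element of $N$ is at least
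\[
\frac{(n-1)t}{n}+\frac{s-(n-1)t}{n-1}=a.
\]
Since $A$ is nonnegative, $a\leq1/n$, as required.

The last statement follows from $\lambda_2\leq0$, and from the lists $(1;0,\ldots,0,\tau-1)$.
\end{proof}

\begin{cor}\label{cor:Parity}
For $n\geq2$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $n$ is even;
\item every Suleimanova list of length $n$ with sum zero is the spectrum of a regular EDM;
\item every normalised Suleimanova list of length $n$ is the spectrum of a doubly stochastic matrix, not necessarily symmetric.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorems \ref{thm:Main} and \ref{thm:DS}, (i) implies (ii) and (iii). Conversely, each of (ii) and (iii) gives a doubly stochastic matrix with spectrum $(1;0,\ldots,0,-1)$. Such a matrix is irreducible, since the eigenvalue 1 is simple, and it has period 2. It is therefore permutation similar to $\left[\begin{smallmatrix}0&X\\Y&0\end{smallmatrix}\right]$. All row and column sums of $X$ equal 1, so $X$ is square and $n$ is even.
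\end{proof}

The next example follows both parts of the proof of Theorem \ref{thm:Main}.

\begin{ex}\label{ex:D}
Let $C$ be the matrix (\ref{eq:Double}) built from $N$ and $M$ in Example \ref{ex:B}. By Part 1,
\[
6J-C=\frac12\begin{bmatrix}
0&17&11&14&13&17\\
17&0&11&13&14&17\\
11&11&0&17&17&16\\
14&13&17&0&17&11\\
13&14&17&17&0&11\\
17&17&16&11&11&0
\end{bmatrix}
\]
is a regular EDM with spectrum $(36;-2,-6,-8,-9,-11)$. Dividing by 36 gives a symmetric doubly stochastic matrix.

Now consider $(48;-2,-6,-8,-9,-11,-12)$. In Part 2, we have $c=36$ and $\theta=4\sqrt6$. So this list is realised by adding a seventh point at squared distance $4\sqrt6$ from each of the first six.
\end{ex}

\section{Comparison to the literature}\label{sec:LiteratureComparison}\label{sec:Literature}

Table \ref{tab:Earlier} lists earlier results on the realisation of Suleimanova lists by EDMs and by symmetric doubly stochastic (DS) matrices.

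\begin{table}[hbt]
\centering\small
\begin{tabular}{rllll}
\toprule
& Authors & Year & Type & Scope\\
\midrule
1. & Hayden, Reams, Wells \cite{HRW} & 1999 & EDM & $n\leq6$, Hadamard orders,\\
& & & & some further cases\\
2. & Jakli\v{c}, Modic \cite{JaklicModic} & 2012 & EDM & restricted lists\\
3. & Nazari, Mahdinasab \cite{NazariMahdinasab} & 2014 & EDM & restricted lists\\
4. & Perfect, Mirsky \cite{PerfectMirsky} & 1965 & DS & $n\leq3$; restricted lists\\
5. & Soules \cite{Soules} & 1983 & DS & restricted lists\\
6. & Johnson, Paparella \cite{JohnsonPaparella} & 2016 & DS & Hadamard orders\\
7. & Gnacik, Kania \cite{GnacikKania} & 2020 & DS & sum at least $1/2$\\
\bottomrule
\end{tabular}
\caption{Earlier results for Suleimanova lists}
\label{tab:Earlier}
\end{table}

Theorem \ref{thm:Main} contains the existence statements in rows 1--3, since it realises every list allowed by Observation \ref{obv:Necessary}. For even $n$, Theorem \ref{thm:DS} likewise contains rows 4--7, as far as Suleimanova lists are concerned. For odd $n$, it replaces the constant $1/2$ of Theorem \ref{thm:GK} by the optimal constant $1/n$. It was already known that some restriction is needed in odd order (see \cite{PerfectMirsky,GnacikKania}), and for $n=3$, Theorem \ref{thm:DS} (iii) is the condition $2+\lambda_2+3\lambda_3\geq0$ of Perfect and Mirsky.

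The mixing in Lemma \ref{lem:Double} cannot be replaced by a choice of Soules matrix. There are only finitely many Soules matrices with first column $e/\sqrt n$ \cite{ENN}. By Observation \ref{obv:FixedBasis}, if no Hadamard matrix of order $n$ exists, then they realise only a set of measure zero among the Suleimanova lists with sum zero.

Theorem \ref{thm:Even} is also related to a result of Damm and Fa{\ss}bender \cite{DammFassbender}. They show that, for two real matrices with trace zero, a single orthogonal similarity makes the diagonal of the first zero, and all but two diagonal elements of the second zero. In our setting, this gives a matrix $N$ with all but two diagonal elements equal to $s/n$. Lemma \ref{lem:Link} (ii) requires all of them to be equal, and Corollary \ref{cor:Parity} shows that the removal of the last two exceptions depends on the parity of $n$.

Finally, although the EDMIEP is solved in every order, we have not characterised the Suleimanova spectra of symmetric doubly stochastic matrices, or of regular EDMs, in odd order $n\geq5$. The normalised lists which remain undecided have sum less than $1/n$, and one of $\lambda_2$ and $\lambda_n$ is separated from all the other nonpositive entries by the mean of $\lambda_2,\ldots,\lambda_n$.

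\end{document}
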